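\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Ktwo}{\mathcal{K}_2}
\newcommand{\VK}{V(\Ktwo)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\EM}{\mathsf{EM}_{\NN}}
\newcommand{\Temp}{\mathrm{Temp}}
\newcommand{\pow}[1]{\mathcal{P}(#1)}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\lthen}{\Rightarrow}
\newcommand{\all}[1]{\forall #1 \,.\,}
\newcommand{\some}[1]{\exists #1 \,.\,}

\begin{document}

\title{Constructively uncountable models can be made arbitrarily large}
\author{Claude}
\date{Autonomous unpublished manuscript}

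\begin{abstract}
  We show that in function realizability a countable geometric theory either has only
  countable models, or has a model containing any given set, and we give a classical
  criterion that tells which. An upward L\"owenheim--Skolem theorem for intuitionistic set
  theory follows. If a computably presented geometric theory can be proved to have a
  sequence-avoiding model, even with the help of Dependent choice, Markov's principle and
  Brouwer's principles, then $\IZF$ alone proves that every set embeds in one of its
  models. The same results hold with separability in place of countability. The theorems
  of Bauer and Swan on decidable equality and on metric spaces are the simplest instances.
  Among the new ones is that no uncountable total order, simple group or B\'ezout domain
  can be constructed.
\end{abstract}

\maketitle

Which kinds of structure have uncountable examples in constructive mathematics? Bauer and
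Swan~\cite{BS} proved that function realizability contains no uncountable set with
decidable equality and no non-separable metric space, so that neither can be constructed.
Groups and integral domains, by contrast, can be built on any set of generators. We answer
the question for every kind of structure axiomatized by a countable geometric theory, and
find that nothing lies between these two extremes. Either all models of the theory in
function realizability are countable, or every set embeds in a model, according to whether
the theory lacks or has what we call a \emph{template} (Theorem~\ref{thm:dichotomy}).
Because templates can be extracted from proofs, we also obtain an upward
L\"owenheim--Skolem theorem for intuitionistic set theory. A proof that a theory has a
model which is uncountable in the strong sense of Cantor's diagonal argument can be turned
into a proof that it has models containing any given set (Theorem~\ref{thm:rule}).

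Nothing of the kind holds classically. Archimedean ordered fields form a geometric class
that stops at the continuum, and by Morley's examples~\cite{Morley} such a class may stop
at $\beth_\xi$ for any countable ordinal~$\xi$. The earlier constructive results known to
us are about obstructions. Besides~\cite{BS}, McCarty~\cite{McCarty86} showed that sets
with an apartness relation are subcountable in number realizability, and McCarty and
Tennant~\cite{MT} used realizability to show that L\"owenheim--Skolem theorems fail
constructively. Kirst and Zeng~\cite{KZ} determine the constructive strength of the
downward theorem for first-order logic and leave the upward direction for future work.

\section{Function realizability}

We write $\IZF$ for intuitionistic Zermelo--Fraenkel set theory with Collection. Our
metatheory is $\ZFC$, which we assume consistent when we speak of unprovability. Since our
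theorems quantify over all sets, we replace the topos used in~\cite{BS} with the
realizability universe $\VK$ \cite{McCarty84,Rathjen05,DR}, built on Kleene's function
realizability~\cite{KV}. Its elements, called \emph{names}, are sets of pairs
$\pair{a,x}$, where $a$ belongs to the Baire space $\BB = \NN^\NN$ and $x$ is a name. We
need the following standard facts.

\begin{enumerate}
\item[(R1)] Connectives are realized as in~\cite{KV}, and unbounded quantifiers uniformly:
  $e$ realizes $\all{x}\phi(x)$, or $\some{x}\phi(x)$, when it realizes $\phi(x)$ for
  every, or some, name~$x$. If a sentence has no realizer then everything realizes its
  negation. Every theorem of $\IZF$ has a computable realizer, provably in $\ZFC$.
\item[(R2)] Up to computable translations, a realizer of $\all{x \in A}\phi(x)$ is an $e$
  such that $e \cdot a$ realizes $\phi(x)$ for all $\pair{a,x} \in A$, and a realizer of
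  $\some{x \in A}\phi(x)$ is a pair $(a,e)$ such that $e$ realizes $\phi(x)$ for some $x$
  with $\pair{a,x} \in A$. A single computable element realizes $x = x$ for all~$x$. There
  is a name $[x,y]$ for the ordered pair of $x$ and~$y$.
\item[(R3)] Numbers $n$, which we identify with constant sequences, and sequences $\alpha$
  have canonical names $\bar n$ and~$\bar\alpha$. The sets $\NN$ and $\BB$ are named by
  $\set{\pair{n,\bar n} \mid n \in \NN}$ and
  $\set{\pair{\alpha,\bar\alpha} \mid \alpha \in \BB}$, and formulas of analysis are
  realized as in~\cite{KV}. In particular, if $\theta$ is $\Pi^0_2$ then realizers of
  $\some{\alpha \in \BB}\theta(\alpha)$ and solutions of~$\theta$ can be computed from one
  another, relative to the parameters of~$\theta$.
\end{enumerate}

A sentence, possibly with names as parameters, is \emph{valid} if it has a realizer. Thus
every sentence is valid or has a valid negation. A sentence without parameters is
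\emph{computably valid} if there is a program which $\ZFC$ proves to compute a realizer
of~it. Both notions are closed under deduction in $\IZF$.

Consider, within $\IZF$, a set $P$ with a map $\pi : P \to \BB$. For $t \in P^\NN$ let
$U_m(t)$ consist of those $t' \in P^\NN$ for which $\pi(t'_i)$ and $\pi(t_i)$ have the
same first $m$ terms, for all $i < m$. We call $(P,\pi)$ a \emph{Brouwer space} if it
satisfies two conditions.
\begin{itemize}
\item \emph{Choice:} every total relation from $P^\NN$ to a set has a choice map.
\item \emph{Continuity:} for every $F : P^\NN \to \NN$ and $t \in P^\NN$ there is $m$ such
  that $F$ is constant on $U_m(t)$.
\end{itemize}
The first principle below is Aczel's Presentation axiom~\cite{Aczel} with continuity
added. The last one is due to Bauer and Swan~\cite[Prop.~1.1]{BS}.

\begin{prop}
  \label{prop:principles}
  The following principles are computably valid:
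  \begin{enumerate}
  \item \emph{Continuous presentation:} every set is the image of a Brouwer space.
  \item \emph{Markov's principle.}
  \item \emph{Double negation shift for numbers}, in the form
    $\lnot\lnot\all{n \in \NN} \phi(n) \lor \lnot\phi(n)$, where $\phi$ may have arbitrary
    parameters.
  \end{enumerate}
  Moreover, $\ZFC$ proves the validity of each instance of the following schema:
  \begin{enumerate}
  \setcounter{enumi}{3}
  \item $\EM$: $\all{n \in \NN} \phi(n) \lor \lnot\phi(n)$, where $n$ is the only free
    variable of~$\phi$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Call a name $Q = \set{\pair{b_j,y_j} \mid j \in J}$ \emph{rigid} if $y_j = y_{j'}$
  is valid only when $j = j'$. For any names $z_j$, the name
  $\set{\pair{b_j,[y_j,z_j]} \mid j \in J}$ is then a function on~$Q$, with a computable
  realizer that is independent of the data. Indeed, single-valuedness has to be realized
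  only when $j = j'$, where the realizer of reflexivity serves. For a set $z$ of the
  metatheory define $z^\vee = \set{\pair{0,w^\vee} \mid w \in z}$. By induction on rank,
  $z^\vee = w^\vee$ is valid only if $z = w$.

  Let $A$ be a name. Write each $i \in A$ as $\pair{a_i,x_i}$, and put
  \begin{gather*}
    P = \set{\pair{a_i,i^\vee} \mid i \in A}, \\
    \pi = \set{\pair{a_i,[i^\vee,\bar a_i]} \mid i \in A}, \qquad
    q = \set{\pair{a_i,[i^\vee,x_i]} \mid i \in A}.
  \end{gather*}
  As $P$ is rigid, $\pi : P \to \BB$ and $q : P \to A$ are functions, and $q$ is onto
  by~(R2). For a sequence $j = (j_n)$ of elements of~$A$, taken in the metatheory, let
  $b_j \in \BB$ be the interleaving of $a_{j_0}, a_{j_1}, \ldots$, and let
  $y_j = \set{\pair{n,[\bar n,j_n^\vee]} \mid n \in \NN}$. The set $Q$ of all pairs
  $\pair{b_j,y_j}$ is a rigid name, and it names~$P^\NN$. In one direction, from $b_j$ we
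  compute a realizer of $y_j \in P^\NN$. In the other, a realizer of $f \in P^\NN$
  provides for each~$n$ some $j_n \in A$, and it computes $a_{j_n}$ together with a
  realizer of $f(\bar n) = j_n^\vee$. Hence it computes $b_j$ and a realizer of $f = y_j$.

  To verify choice, suppose $e$ realizes $\all{t \in Q}\some{z}\phi(t,z)$. In the
  metatheory choose names $z_j$ such that $e \cdot b_j$ realizes $\phi(y_j,z_j)$. By
  rigidity they form a function on~$Q$, and $e$ computes a realizer for its being a choice
  map.

  To verify continuity, note that a realizer of $F : Q \to \NN$ gives an $e$ such that
  $e \cdot b_j$ consists of a number $n_j$ and a realizer of $F(y_j) = \bar n_j$. The
  computation of~$n_j$ reads a finite part of~$b_j$. So from $e$ and $b_j$ we can compute
  an $m$ such that $n_{j'} = n_j$ whenever $a_{j'_i}$ and $a_{j_i}$ have the same first
  $m$ terms for all $i < m$. The statement $y_{j'} \in U_m(y_j)$ is valid only in this
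  case, and then $e \cdot b_j$ and $e \cdot b_{j'}$ yield a realizer of
  $F(y_{j'}) = F(y_j)$. None of the realizers just described depends on~$A$, which
  proves~(1).

  (2) This is realized by unbounded search.

  (3), (4) Fix names for the parameters, if any, and choose for each $n$ a realizer of
  $\phi(\bar n) \lor \lnot\phi(\bar n)$. In $\Ktwo$ every sequence of elements is
  represented by a single element, so $\all{n \in \NN}\phi(n) \lor \lnot\phi(n)$ is valid.
  Its double negation is therefore realized by~$0$, whatever the parameters are.
\end{proof}

Function choice, Brouwer's continuity principle and bar induction are computably valid as
well~\cite{KV,Rathjen05}, although our proofs do not use them.

If $P$ is a Brouwer space then each finite power $P^n$ inherits choice and continuity. This
is trivial for $n = 0$, and otherwise $P^n$ is a retract of~$P^\NN$, by truncation and by
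repetition of the last entry. Consequently Continuous presentation implies Dependent
choice: given a total relation $R$ on~$A$ and $q : P \onto A$, choose $g : P \to P$ such
that $R(q(p),q(g(p)))$ for all~$p$, and iterate~$g$.

\section{Geometric theories and their templates}

In this section we argue in $\IZF$. Signatures are countable and relational, with
operations represented by their graphs. An \emph{atom} is an equation or an instance of a
relation symbol. A \emph{geometric axiom} is a sentence
\begin{equation}
  \label{eq:axiom}
  \all{\vec x} \psi(\vec x) \lthen \bigvee_{j \in \NN} \some{\vec y_j} \psi_j(\vec x,\vec y_j),
\end{equation}
where $\psi$ is a finite conjunction of atoms, and each $\psi_j$ is such a conjunction
or~$\bot$. A \emph{theory} is a sequence of geometric axioms, coded by an element of~$\BB$.
Every countable geometric theory in the usual sense can be brought into this form. If its
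axioms and disjuncts are computably enumerable, padding makes the code primitive recursive.

In order to treat countability and separability together, we equip our structures with
reflexive symmetric relations $E_0, E_1, \ldots$ such that $E_{k+1}(x,y)$ and
$E_{k+1}(y,z)$ imply $E_k(x,z)$. These conditions are geometric, and the letter $T$ always
stands for a theory that contains them. In a metric space $E_k(x,y)$ means
$d(x,y) < 2^{-k}$. An arbitrary theory is accommodated by declaring every $E_k$ to be
equality, and we call this the \emph{plain} case. For a structure $M$ we say that
\begin{itemize}
\item $M$ is \emph{separable} if there is $s : \NN \to M + 1$ such that for all $x \in M$
  and $k$ there is $n$ with $s_n \in M$ and $E_k(x,s_n)$;
\item a subset $A \subseteq M$ is \emph{sequence-avoiding} if it is inhabited, and for
  every $s : \NN \to A$ there are $y \in A$ and $k$ such that $\lnot E_k(y,s_n)$ for
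  all~$n$;
\item a set $X$ \emph{embeds} in $M$ if there are $e : X \to M$ and $k$ such that
  $E_k(e(x),e(x'))$ implies $x = x'$.
\end{itemize}
In the plain case separable means countable, and embeddings are injections. A
sequence-avoiding structure is not separable. Sequence avoidance is the positive form of
uncountability that diagonal arguments deliver, see~\cite{BH}.

\begin{lem}
  \label{lem:cantor}
  If $\pow{\NN}$ embeds in $M$ then $M$ is sequence-avoiding.
\end{lem}

\begin{proof}
  Let $e$ and $k$ witness the embedding. Given $s : \NN \to M$, put
  \begin{equation*}
    D = \set{n \in \NN \mid \some{C \subseteq \NN} E_{k+1}(e(C),s_n) \land n \notin C}.
  \end{equation*}
  Suppose $E_{k+1}(e(D),s_n)$. Then $D$ is the only $C$ with $E_{k+1}(e(C),s_n)$, so
  $n \in D$ is equivalent to $n \notin D$, which is absurd.
\end{proof}

Let $\Fin$ be the category of the sets $n = \set{0,\ldots,n-1}$, for $n \geq 0$, and all
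maps between them. Suppose $G$ is a functor from $\Fin$ to structures and homomorphisms,
and $c \in G(1)$. For $i < n$ we write $c_i \in G(n)$ for the image of $c$ under the map
$1 \to n$ with value~$i$, so that $G(u)(c_i) = c_{u(i)}$. A \emph{template} for $T$ is such
a functor with values in models of~$T$, together with $c \in G(1)$ and a number $k$ for
which
\begin{equation*}
  G(2) \models \lnot E_k(c_0,c_1).
\end{equation*}
The notion is modelled on the functors of Ehrenfeucht and Mostowski~\cite{EM}, which are
defined on linear orders and embeddings. A template must also respect permutations and
identifications of generators, because the elements of an arbitrary set can be neither
ordered nor told apart.

For a set $X$, let $\Fin/X$ be the category of maps $h : n \to X$. It has finite colimits,
even if equality on~$X$ is undecidable, because the equivalence relation generated by
finitely many pairs in~$n$ is decidable. It is therefore filtered. Let $G[X]$ be the
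colimit over $\Fin/X$ of the structures $G(n)$. Thus an atom holds in $G[X]$ when it holds
of suitable representatives at some stage $h : n \to X$.

\begin{prop}
  \label{prop:extension}
  A geometric axiom that holds in every $G(n)$ holds in $G[X]$. If $G$ is a template
  for~$T$, then $G[X]$ is a model of $T$ in which $X$ embeds.
\end{prop}

\begin{proof}
  The first claim is the usual preservation of geometric axioms by filtered colimits. If
  the finitely many atoms of $\psi$ in~\eqref{eq:axiom} hold of a tuple in $G[X]$, they
  hold of representatives at a single stage. The conclusion of the axiom holds at that
  stage, and it is preserved by the homomorphism into $G[X]$.

  Let $e(x)$ be the element represented by $c$ at the stage $x : 1 \to X$. If
  $E_k(e(x),e(x'))$, then by filteredness there are a stage $h : n \to X$ and $i, i' < n$
  such that $h(i) = x$, $h(i') = x'$, and $E_k(c_i,c_{i'})$ holds in $G(n)$. Were
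  $i \neq i'$, a map $n \to 2$ with $i \mapsto 0$ and $i' \mapsto 1$ would give
  $E_k(c_0,c_1)$ in $G(2)$. So $i = i'$, and hence $x = x'$.
\end{proof}

We shall need to code templates by sequences of numbers. For this we use the familiar
construction of a model by successive addition of witnesses, as in the completeness theorem
for countable geometric theories~\cite{FG}. Let $S$ be any theory, and add to it the axioms
which make equality a congruence. A \emph{diagram} of $S$ is an increasing sequence of
pairs $(l_s,D_s)$, where $D_s$ is a finite set of atoms in the variables
$z_0,\ldots,z_{l_s-1}$, with the following property. Whenever \eqref{eq:axiom} is an axiom,
$\vec z$ is a tuple of the first $l_s$ variables, and the atoms of $\psi(\vec z)$ lie
in~$D_s$, there are $s'$, $j$, and a tuple $\vec z\,'$ of the first $l_{s'}$ variables such
that $\psi_j$ is not~$\bot$ and the atoms of $\psi_j(\vec z,\vec z\,')$ lie in~$D_{s'}$.
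Being a diagram of $S$ is a $\Pi^0_2$ condition.

\begin{lem}
  \label{lem:diagram}
  A theory that has a diagram has a model. Dependent choice implies the converse.
\end{lem}

\begin{proof}
  Given a diagram, take the variables $z_i$ with $i < l_s$ for some $s$, modulo the
  equations in $D = \bigcup_s D_s$. Let an atom hold when it belongs to~$D$. This is a
  model.

  Conversely, let $M$ be a model. List all pairs consisting of an axiom and a tuple
  $\vec z$ of variables, each infinitely often. Starting from the empty diagram, we build
  $(l_s,D_s)$ by Dependent choice, along with values in $M$ for the first $l_s$ variables
  that satisfy~$D_s$. At step $s$ decide whether the $s$-th pair has $\vec z$ among these
  variables and the atoms of $\psi(\vec z)$ in~$D_s$. If not, change nothing. If so, some
  $\psi_j$ has witnesses in~$M$. Assign them to fresh variables $\vec z\,'$, and add the
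  atoms of $\psi_j(\vec z,\vec z\,')$.
\end{proof}

Templates for $T$ with a given $k$ are themselves described by a theory~$T^k$. Its
signature has, for each $n$, a predicate for $G(n)$ and a copy of the signature of~$T$. It
also has a relation for the graph of each $G(u)$, and a predicate for $\set{c}$. The axioms
say that each $G(n)$ satisfies~$T$, that the $G(u)$ are homomorphisms and respect
identities and composition, that $\set{c}$ is a singleton in $G(1)$, and that
$E_k(c_0,c_1)$ implies~$\bot$ in $G(2)$. All of these are geometric, and $T^k$ is primitive
recursive in $T$ and~$k$. A model of $T^k$ gives a template, and the disjoint union of the
$G(n)$ in a template is a model of~$T^k$. Let
\begin{equation*}
  \Temp(T) \;\equiv\; \text{``for some $k$, the theory $T^k$ has a diagram''}.
\end{equation*}
This statement has the form $\some{\alpha \in \BB}\theta(\alpha)$, where $\theta$ is
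$\Pi^0_2$ in $\alpha$ and~$T$. By Lemma~\ref{lem:diagram} it implies that $T$ has a
template, and under Dependent choice it is equivalent to $T$ having one.

\section{Uncountable models in function realizability}

We now argue in $\IZF$ with Continuous presentation. Our aim is to turn an uncountable
model into a template. Classically, ultrapowers by a countably complete ultrafilter
preserve countable disjunctions, but a non-principal such ultrafilter requires a measurable
cardinal; see Blass~\cite{Blass} for the functorial form of this fact. The idea of our
proof is that, as far as geometric axioms are concerned, the neighborhoods of a point in a
Brouwer space do the same work.

For a point $p$ of a Brouwer space $(P,\pi)$, let $B_m(p)$ be the set of those $p' \in P$
for which $\pi(p')$ and $\pi(p)$ have the same first $m$ terms. It is a decidable subset
of~$P$. A \emph{rough point} of a structure $M$ consists of a Brouwer space $(P,\pi)$, a
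map $q : P \to M$, a point $p \in P$, and a number~$k$, such that
\begin{equation*}
  \all{m \in \NN} \lnot \all{p',p'' \in B_m(p)} E_k(q(p'),q(p'')).
\end{equation*}

\begin{prop}
  \label{prop:germs}
  If $M$ has a rough point, there is a functor $G$ from $\Fin$ to structures with the
  following properties:
  \begin{enumerate}
  \item $G(0) = M$, and there are homomorphisms $r_n : G(n) \to M$ such that $r_0$ is the
    identity and $r_{n'} \circ G(u) = r_n$ for all $u : n \to n'$.
  \item Every $G(n)$ satisfies every geometric axiom that holds in~$M$.
  \item $G$ is a template for every theory $T$ of which $M$ is a model.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $B_m$ for $B_m(p)$. Let $G(n)$ be the set of germs at $(p,\ldots,p)$ of maps
  into~$M$. That is, an element of $G(n)$ is represented by a map $f : B_m^n \to M$ for
  some~$m$, and two maps represent the same element if they agree on some~$B_{m'}^n$. A
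  relation holds of a tuple of germs if it holds pointwise on some~$B_m^n$. For
  $u : n \to n'$ define
  \begin{equation*}
    G(u)(f)(p_0,\ldots,p_{n'-1}) = f(p_{u(0)},\ldots,p_{u(n-1)}).
  \end{equation*}
  This is a functor with $G(0) = M$, and evaluation at $(p,\ldots,p)$ provides the
  maps~$r_n$.

  Suppose \eqref{eq:axiom} holds in~$M$, and $\psi(\vec f\,)$ holds in $G(n)$. There is
  $m$ such that $\psi(\vec f(\vec p\,))$ holds in $M$ for all $\vec p \in B_m^n$. For each
  such $\vec p$ there are a number $j$ and a tuple $\vec w$ in $M$ with
  $\psi_j(\vec f(\vec p\,),\vec w)$. Because $B_m^n$ is decidable, we may allow $j = 0$
  and the empty tuple outside $B_m^n$ and obtain a total relation on~$P^n$. Choice gives
  maps $j(\vec p\,)$ and $\vec w(\vec p\,)$. By continuity the first of them has a
  constant value $j$ on $B_{m'}^n$, for some $m' \geq m$. The formula $\psi_j$ is
  not~$\bot$, since it is satisfied at $(p,\ldots,p)$. The components of $\vec w$,
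  restricted to $B_{m'}^n$, are germs that witness the $j$-th disjunct in $G(n)$. This
  proves~(2).

  Finally let $c \in G(1)$ be the germ of~$q$. Then $c_0, c_1 \in G(2)$ are the germs of
  $(p',p'') \mapsto q(p')$ and $(p',p'') \mapsto q(p'')$. Roughness says precisely that
  $E_k(c_0,c_1)$ fails.
\end{proof}

It remains to find rough points. We do so by feeding a diagonalization procedure its own
outputs, at positions so late that the next output hardly changes.

\begin{prop}
  \label{prop:avoiding-rough}
  A structure with a sequence-avoiding subset has a rough point.
\end{prop}

\begin{proof}
  Let $A \subseteq M$ be sequence-avoiding, and let $q : P \onto A$ be a surjection from a
  Brouwer space. By choice there is $\Phi : P^\NN \to P$ such that
  \begin{equation}
    \label{eq:avoid}
    \all{t \in P^\NN} \some{k} \all{n} \lnot E_k(q(\Phi(t)),q(t_n)).
  \end{equation}
  Start with a constant sequence $t^0 \in P^\NN$. Using continuity and Dependent choice,
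  construct sequences $t^s \in P^\NN$ and numbers $m_0 < m_1 < \cdots$ such that
  \begin{enumerate}
  \item[(a)] the first $s$ terms of $\pi(\Phi(t))$ are the same for all
    $t \in U_{m_s}(t^s)$, and
  \item[(b)] $t^{s+1}$ is $t^s$ with the entry at position $m_s$ replaced by $\Phi(t^s)$.
  \end{enumerate}
  As $m_s \geq s$, position $i$ does not change after step~$i$. Define $t \in P^\NN$ by
  $t_i = t^{i+1}_i$. For every $s$, the sequence $t$ agrees with $t^s$ below position
  $m_s$, and $t_{m_s} = \Phi(t^s)$.

  Put $p = \Phi(t)$, and take $k$ as in~\eqref{eq:avoid} for this~$t$. Since
  $t \in U_{m_s}(t^s)$, condition~(a) gives $\Phi(t^s) \in B_s(p)$. Since $\Phi(t^s)$ is
  an entry of~$t$, we have $\lnot E_k(q(p),q(\Phi(t^s)))$. This holds for all~$s$, so we
  have a rough point.
\end{proof}

The next proof adapts the construction of dense sequences in~\cite[\S2]{BS}.

\begin{prop}
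  \label{prop:nonseparable-rough}
  Assume Markov's principle and Double negation shift for numbers. If $M$ is not
  separable, then it is impossible that $M$ has no rough point.
\end{prop}

\begin{proof}
  Suppose $M$ is not separable and has no rough point. Take a surjection $q : P \onto M$
  from a Brouwer space. For a finite sequence of numbers~$\sigma$, let $P_\sigma$ be the
  set of those $p$ for which $\pi(p)$ extends~$\sigma$. Call $\sigma$ \emph{$k$-small} if
  $E_k(q(p'),q(p''))$ for all $p',p'' \in P_\sigma$. Because we are seeking a
  contradiction, Double negation shift lets us assume that the predicates ``$\sigma$ is
  $k$-small'' and ``$P_\sigma$ is inhabited'' are decidable.

  By Countable choice pick $s_\sigma \in q(P_\sigma)$ whenever $P_\sigma$ is inhabited,
  and let $s_\sigma$ be the extra point of $M + 1$ otherwise. Consider any $p \in P$
  and~$k$. They do not form a rough point, so by Markov's principle some initial segment
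  $\sigma$ of $\pi(p)$ is $k$-small. Then $s_\sigma \in M$ and $E_k(q(p),s_\sigma)$. Thus
  $M$ is separable, a contradiction.
\end{proof}

\begin{thm}
  \label{thm:upward}
  The following statement is computably valid. If a structure $M$ has a sequence-avoiding
  subset, then for every set $X$ there is a structure $N$ such that $X$ embeds in~$N$, $M$
  is a retract of~$N$, and $M$ and $N$ satisfy the same geometric axioms. If $M$ is only
  assumed to be non-separable, the double negation of this conclusion holds.
\end{thm}

\begin{proof}
  By Propositions~\ref{prop:principles}, \ref{prop:avoiding-rough}
  and~\ref{prop:nonseparable-rough} it suffices to derive the conclusion from a rough
  point. Take $G$ from Proposition~\ref{prop:germs} and let $N = G[X]$. By
  Proposition~\ref{prop:extension}, $X$ embeds in~$N$, and $N$ satisfies the geometric
  axioms that hold in~$M$. The maps $r_n$ induce a retraction of the canonical
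  homomorphism $M = G(0) \to N$. Geometric axioms pass to retracts, so $M$ satisfies those
  that hold in~$N$.
\end{proof}

Returning to the metatheory, we obtain the promised classification. A \emph{model of $T$
in $\VK$} is a name $M$ for which ``$M$ is a model of $T$'' is valid.

\begin{thm}
  \label{thm:dichotomy}
  Let $T$ be a theory.
  \begin{enumerate}
  \item If $T$ has no template, then every model of $T$ in $\VK$ is separable, and
    ``$T$ has no non-separable model'' is valid.
  \item If $T$ has a template, then ``every set embeds in a model of $T$'' is valid, and
    $T$ has a sequence-avoiding model in $\VK$.
  \end{enumerate}
\end{thm}

\begin{proof}
  By~(R3), $\Temp(T)$ is valid if and only if it is true, that is, if and only if $T$ has
  a template. Thus (2) follows from Lemma~\ref{lem:diagram},
  Proposition~\ref{prop:extension} and Lemma~\ref{lem:cantor}.

  For (1), let $M$ be a model in $\VK$ and suppose ``$M$ is separable'' is not valid. Then
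  its negation is valid. By Propositions~\ref{prop:nonseparable-rough}
  and~\ref{prop:germs} and Lemma~\ref{lem:diagram}, so is $\lnot\lnot\Temp(T)$. Hence
  $\Temp(T)$ is valid and $T$ has a template. The second claim of~(1) follows from the
  first by~(R1).
\end{proof}

If $T$ is plain and all its disjunctions are finite, then $T^0$ is an ordinary first-order
theory. By G\"odel's completeness theorem, $T$ then has an uncountable model in $\VK$ if
and only if $T^0$ is consistent.

\section{Provably uncountable models are provably large}

Theorem~\ref{thm:upward} contradicts classical mathematics. Nevertheless it has a
counterpart for provability in $\IZF$, all of whose theorems are classically true. We use
Friedman's theorem~\cite{Friedman} that every $\Pi^0_2$ sentence provable in $\ZF$ is
provable in $\IZF$. It extends to $\ZFC$ by relativization to the constructible universe.

\begin{thm}
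  \label{thm:rule}
  For a primitive recursive theory $T$ the following are equivalent:
  \begin{enumerate}
  \item ``Some model of $T$ has a sequence-avoiding subset'' is computably valid.
  \item $\IZF$ proves that $T$ has a template.
  \item $\IZF$ proves that every set embeds in a model of~$T$.
  \item $\IZF$ proves that $T$ has a sequence-avoiding model.
  \end{enumerate}
\end{thm}

\begin{proof}
  Proposition~\ref{prop:extension} gives $(2) \lthen (3)$, Lemma~\ref{lem:cantor} gives
  $(3) \lthen (4)$, and soundness gives $(4) \lthen (1)$.

  Assume~(1). By Propositions~\ref{prop:avoiding-rough} and~\ref{prop:germs} and
  Lemma~\ref{lem:diagram}, $\IZF$ with Continuous presentation derives $\Temp(T)$ from the
  sentence in~(1). So $\Temp(T)$ is computably valid. Write it as
  $\some{\alpha}\theta(\alpha)$ with $\theta$ a $\Pi^0_2$ formula. By~(R3) there is a
  specific program for which $\ZFC$ proves:
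  \begin{center}
    the program computes a total function $\alpha$, and $\theta(\alpha)$ holds.
  \end{center}
  This is a $\Pi^0_2$ sentence, so $\IZF$ proves it too. Therefore $\IZF$ proves
  $\Temp(T)$, and (2) follows by the first half of Lemma~\ref{lem:diagram}, which needs no
  choice.
\end{proof}

Condition (1) is met whenever the sentence can be proved in $\IZF$ from Dependent and
Function choice, Markov's principle, Brouwer's continuity principle and bar induction. It
is met, in particular, if these axioms prove that the Cantor space embeds in a model
of~$T$.

The positive form of uncountability cannot simply be replaced with the negative one. Let
$\rho \equiv \some{n}R(n)$ be a sentence independent of $\ZF$, with $R$ primitive
recursive. Let $T$ be the plain theory with the axioms $C(x) \lor D(x)$ and
$C(x) \lthen \bigvee_{R(n)} \top$, and with an axiom $D(x) \lthen \bot$ for each $n$ such
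that $R(n)$. Interpreting $C$ as $\rho$ and $D$ as $\lnot\rho$ makes
$\set{\alpha \in 2^\NN \mid \rho \lor \lnot\rho}$ a model. It is provably not countable,
because $\lnot\lnot(\rho \lor \lnot\rho)$. Yet any inhabited model yields
$\rho \lor \lnot\rho$, which $\IZF$ does not prove, as it has the disjunction
property~\cite{Rathjen08}. The schema $\EM$ removes exactly this obstacle.

\begin{thm}
  \label{thm:negative-rule}
  For a primitive recursive theory $T$ the following are equivalent:
  \begin{enumerate}
  \item $\ZFC$ proves that ``$T$ has a non-separable model'' is valid.
  \item $\ZFC$ proves that $T$ has a template.
  \item $\IZF + \EM$ proves that every set embeds in a model of~$T$.
  \item $\IZF + \EM$ proves that $T$ has a non-separable model.
  \end{enumerate}
\end{thm}

\begin{proof}
  Theorem~\ref{thm:dichotomy} was proved in $\ZFC$, so $(1) \lthen (2)$.
  Lemma~\ref{lem:cantor} gives $(3) \lthen (4)$, and soundness with
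  Proposition~\ref{prop:principles} gives $(4) \lthen (1)$.

  Assume~(2). By recording witnesses for the $\Pi^0_2$ condition, we find a primitive
  recursive tree $W$ for which $\IZF$ proves that $\Temp(T)$ holds if and only if $W$ has
  an infinite path. Now $\ZFC$ proves that $W$ has a path, and so does $\ZF$, since a path
  in the constructible universe is a path. Let $\Lambda(n,\sigma)$ say that $\sigma$ is
  the initial segment of length $n$ of the leftmost path.

  Within $\IZF$, form the Heyting-valued universe~\cite{Grayson} over the complete Boolean
  algebra of $\lnot\lnot$-stable truth values. It satisfies $\ZF$. It interprets primitive
  recursive relations by themselves, and quantifiers over numbers by $\forall$ and
  $\lnot\lnot\exists$. Let $\Lambda'(n,\sigma)$ say that $\Lambda$ holds in this universe
  of the canonical copies of $n$ and~$\sigma$. Then $\IZF$ proves
  $\all{n}\lnot\lnot\some{\sigma}\Lambda'(n,\sigma)$. It also proves that, if
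  $\Lambda'(n,\sigma)$ and $\Lambda'(n',\sigma')$ with $n \leq n'$, then $\sigma$ lies
  in~$W$, has length~$n$, and is an initial segment of~$\sigma'$. Applying $\EM$ to the
  formula $\some{\sigma}\Lambda'(n,\sigma)$ removes the double negation. So for each $n$
  there is a unique $\sigma$ with $\Lambda'(n,\sigma)$, and these form a path. Hence
  $\Temp(T)$ holds, and (3) follows from Lemma~\ref{lem:diagram} and
  Proposition~\ref{prop:extension}.
\end{proof}

\section{Many familiar structures are countable in function realizability}

Theorem~\ref{thm:dichotomy} reduces independence proofs to classical algebra. Below, a
\emph{domain} is a commutative ring in which $0 \neq 1$, and $xy = 0$ implies $x = 0$ or
$y = 0$. A group is \emph{simple} if, for all $g$ and $h$, either $g = 1$ or $h$ is a
product of conjugates of $g^{\pm 1}$. A domain is \emph{B\'ezout} if every ideal on two
generators is principal. The bound ``Krull dimension at most $d$'' is understood in its
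elementary geometric form~\cite[Ch.~XIII]{LQ}, which is classically equivalent to the usual
one. We do not assume that any of these structures has decidable equality.

\begin{thm}
  \label{thm:examples}
  In $\VK$ every metric space is separable, and each of the following is countable:
  \begin{enumerate}
  \item a set with decidable equality;
  \item a partial order in which $x \leq y$ or $y \leq x$ for all $x$ and $y$;
  \item a simple group;
  \item a B\'ezout domain;
  \item a domain of Krull dimension at most $d$, for any $d$;
  \item a domain in which $2 \neq 0$ and every element is a square;
  \item a model of a plain theory whose classical models have bounded cardinality.
  \end{enumerate}
\end{thm}

\begin{proof}
  We show classically that there is no template $(G,c,k)$. Note that the elements
  $c_i \in G(n)$ of a template are pairwise distinct, as any two can be mapped to
  $c_0, c_1 \in G(2)$.

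  Metric spaces and case (1) are the results of~\cite{BS}. Both satisfy
  $E_k(x,y) \lor A_k(x,y)$ and $A_k(x,x) \lthen \bot$, where $A_k(x,y)$ means
  $d(x,y) > 2^{-k-1}$ or $x \neq y$, respectively. A template would have $A_k(c_0,c_1)$,
  and the map $2 \to 1$ would give $A_k(c,c)$.

  (2) The transposition of $2$ turns either of $c_0 \leq c_1$ and $c_1 \leq c_0$ into the
  other, so $c_0 = c_1$.

  (3) Let $u : 3 \to 2$ identify just $0$ and~$1$. The kernel of $G(u)$ contains
  $c_0c_1^{-1} \neq 1$ but not $c_0c_2^{-1}$, contrary to simplicity.

  (4) With $u$ as before, let $v : 3 \to 2$ identify just $0$ and~$2$. The kernels of
  $G(u)$ and $G(v)$ are prime ideals. They are incomparable, as $c_0 - c_1$ and
  $c_0 - c_2$ show, and both lie in the prime kernel of $G(3) \to G(1)$. But in a B\'ezout
  domain the primes inside a given prime form a chain.

  (5) Take surjections $d+2 \to d+1 \to \cdots \to 1$. The kernels of the induced
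  homomorphisms $G(d+2) \to G(n)$, for $n = d+2,\ldots,1$, form a strictly increasing chain
  of $d+2$ primes.

  (6) Take $i \in G(0)$ with $i^2 = -1$, and $y \in G(2)$ with $y^2 = c_0 - c_1$. The
  transposition induces an involution $\tau$ of $G(2)$ which fixes the image of~$i$. We
  have $\tau(y)^2 = -y^2$, so $\tau(y) = \pm iy$. Hence $y = \tau(\tau(y)) = -y$, which
  forces $y = 0$ and $c_0 = c_1$.

  (7) Apply Proposition~\ref{prop:extension} in the metatheory.
\end{proof}

Small changes to the axioms reverse the answer. The polynomial rings
$\mathbb{Q}[x_0,\ldots,x_{n-1}]$ form a template for domains, and their localizations at
the origin form one for local domains. The perfect closures of
$\mathbb{F}_2[x_0,\ldots,x_{n-1}]$ show that (6) fails in characteristic~$2$. If distances
are allowed to be upper reals, compare Richman~\cite{Richman}, so that only the relations
$d(x,y) < r$ are given, then the sets $n$ with all nonzero distances equal to~$1$ form a
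template. In each of these cases $\IZF$ proves that every set embeds in a model.

Theorem~\ref{thm:rule} also produces large models when no template is in sight. The reals
are sequence-avoiding under Countable choice. So if a primitive recursive plain theory can
be proved to hold of the reals, even by Brouwerian means, then $\IZF$ proves that it has
models containing any given set. This is so although, without choice, the Dedekind reals
themselves may be countable~\cite{BH}.

\section{Conclusion}

Geometric logic is where the upward theorem stops. Add to the geometric axioms of an
apartness relation the tightness axiom $\lnot(x \mathrel{\#} y) \lthen x = y$. The Cantor
space is provably a sequence-avoiding model of the resulting first-order theory. However,
every model has $\lnot\lnot$-stable equality, so an embedding of $\pow{\NN}$ into a model
would imply Excluded middle. The proof of Proposition~\ref{prop:germs} shows where things
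break: the new points $c_0$ and $c_1$ are distinct but not apart. Constructive algebra and
analysis obtain their usual uncountable structures from tightness, and it is also tightness
that keeps these structures from growing.

The criterion is sensitive to weak forms of omniscience as well. Under the Lesser limited
principle of omniscience and Countable choice the reals form a sequence-avoiding total
order, although total orders have no template. We do not know what should replace $\Fin$
in the presence of such principles.

\end{document}
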